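\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Problem}[Theorem]{Problem}

\newcommand{\qed}{\hfill{\bf q.e.d.}\par\medskip}
\newcommand{\proof}{\noindent{\it Proof.} \ }
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}

\begin{document}

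\title{The Riemann-Roch map of a local ring \\
is independent of the regular ring presenting it, \\
and need not exist without one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we prove that if $R$ is a homomorphic image of a regular local ring $T$, then the Riemann-Roch isomorphism $G_0(R)_\Q \rightarrow A_*(R)_\Q$ does not depend on $T$. This solves a problem posed by Kurano and Srinivas, with no assumption on excellence or characteristic. The resulting canonical map is compatible with all complete intersection local homomorphisms. We also show that the Riemann-Roch theorem fails for general excellent local rings: there is an excellent Gorenstein local ring whose Grothendieck group and Chow group have different finite ranks.
\end{abstract}

\section{Introduction}

Let $R$ be a universally catenary Noetherian local ring. We write $G_0(R)$ for the {\em Grothendieck group} of finitely generated $R$-modules, and $\Fil_i$ for its subgroup generated by the modules of dimension at most $i$. The {\em Chow group} $A_*(R) = \bigoplus_i A_i(R)$ is the group of cycles modulo rational equivalence, where $[\spec R/\fp]$ has degree $\dim R/\fp$. The two are related by the surjective {\em cycle maps}
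\[
\cl_i : A_i(R) \longrightarrow \Fil_i/\Fil_{i-1}, \qquad [\spec R/\fp] \mapsto [R/\fp] .
\]
The subscript $\Q$ means tensor product with $\Q$, and $[\spec R]$ is the cycle of components of maximal dimension, counted with multiplicities.

A {\em presentation} of $R$ is a surjection $T \rightarrow R$ from a regular local ring. Given one, the singular Riemann-Roch theorem (Chapters~18 and 20 in \cite{F}) provides an isomorphism
\[
\tau_{R/T} : G_0(R)_\Q \stackrel{\sim}{\longrightarrow} A_*(R)_\Q , \qquad [M] \mapsto \ch(F) \cap [\spec T] .
\]
Here $F$ is a finite $T$-free resolution of $M$, and $\ch$ is the localized Chern character with support in $\spec R$. This map has the {\em top term property}: it sends $(\Fil_i)_\Q$ onto $\bigoplus_{l \leq i} A_l(R)_\Q$, and induces the inverse of $\cl_i$ on the graded pieces.

Neither group involves $T$, so there are two basic questions. The first is Problem~1.2 in Kurano-Srinivas~\cite{KS}, and goes back to \cite{K01}.

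\begin{Problem}\label{prob1}
\begin{rm}
Do any two presentations of $R$ give the same Riemann-Roch map?
\end{rm}
\end{Problem}

\begin{Problem}\label{prob2}
\begin{rm}
Suppose that $R$ is excellent but has no presentation. Is there still an isomorphism $G_0(R)_\Q \simeq A_*(R)_\Q$ with the top term property? Equivalently, are the maps $\cl_i \otimes \Q$ injective?
\end{rm}
\end{Problem}

Here is why these questions matter. The Todd class $\tau_{R/T}([R])$ is the correction term in the local Riemann-Roch formula. Following \cite{K01}, one calls $R$ a {\em Roberts ring} if this class equals $[\spec R]$. These are the rings to which Roberts' proof~\cite{Ro} of the vanishing of intersection multiplicities applies. Without an answer to Problem~\ref{prob1}, the Todd class, the Roberts condition and the fundamental class $\tau_{R/T}^{-1}([\spec R])$ of \cite{KO} all belong to a presentation rather than to the ring. The answer cannot be formal: for non-local schemes the map does depend on the regular base, already for $\PP^1$ (see \cite{KS}).

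The previous results on Problem~\ref{prob1} are as follows.

\begin{Theorem}[Kurano~\cite{K01,K04}, Kamoi-Kurano~\cite{KK}]\label{known}
The map $\tau_{R/T}$ is independent of $T$ in each of these cases:

(i) $R$ is complete, or essentially of finite type over a field or over $\Z$;

(ii) $R$ is a quotient of an excellent regular local ring, and is henselian or has an isolated singularity.

For every $R$ with a presentation, it is independent of $T$ modulo numerical equivalence.
\end{Theorem}

Case (ii) comes from the injectivity of $G_0(R)_\Q \rightarrow G_0(\widehat{R})_\Q$. Kurano and Srinivas~\cite{KS} showed that this injectivity fails in general, after examples with torsion kernel by Hochster and Dao (see \cite{Dao}). Thus one cannot solve Problem~\ref{prob1} by passing to the completion, and it was left open.

Following Avramov~\cite{Av}, a local homomorphism $\varphi : R \rightarrow R'$ of Noetherian local rings is called {\em complete intersection} (c.i.) if $R \rightarrow \widehat{R'}$ is a flat local homomorphism with regular closed fibre, followed by the quotient by a regular sequence. Examples are the flat local homomorphisms whose closed fibre is a complete intersection, and all local homomorphisms between regular local rings. No finiteness is required. A c.i.\ homomorphism has finite flat dimension, so it induces
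\[
\varphi^* : G_0(R) \rightarrow G_0(R'), \qquad [M] \mapsto \sum_i (-1)^i [\Tor_i^R(M,R')] .
\]

Our first main theorem answers Problem~\ref{prob1} affirmatively.

\begin{Theorem}\label{main1}
Let $R$ and $R'$ be homomorphic images of regular local rings.
\begin{enumerate}
\item
The map $\tau_{R/T}$ is the same for all presentations $T \rightarrow R$. We denote it by $\tau_R$.
\item
Let $\varphi : R \rightarrow R'$ be a c.i.\ local homomorphism, and put $e = \dim R' - \dim R$. Then there are unique linear maps $\varphi^! : A_i(R)_\Q \rightarrow A_{i+e}(R')_\Q$ such that
\[
\tau_{R'} \circ \varphi^* = \varphi^! \circ \tau_R .
\]
If $\varphi$ is flat, then $\varphi^!([\spec R/\fp]) = [\spec R'/\fp R']$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor}
In the situation of Theorem~\ref{main1}~(2), if $R$ is a Roberts ring, then so is $R'$. Conversely, every Roberts ring receives a c.i.\ local homomorphism from a Roberts ring essentially of finite type over $\Z$.
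\end{Corollary}

Our second main theorem answers Problem~\ref{prob2} negatively.

\begin{Theorem}\label{main2}
There exists an excellent local ring $R$ containing $\C$ such that $\cl_j \otimes \Q$ is not injective for some $j$, and
\[
\dim_\Q G_0(R)_\Q < \dim_\Q A_*(R)_\Q < \infty .
\]
One can take $R$ to be reduced and Cohen-Macaulay of dimension $5$. One can also take $R$ to be Gorenstein of dimension $8$.
\end{Theorem}

\begin{Remark}
\begin{rm}
\begin{enumerate}
\item
In Theorem~\ref{main1} the rings need not be excellent, and the presentations may be ramified or have different characteristics. In part (2), $\varphi$ need not lift to the presentations.
\item
Theorem~\ref{main1} rests on Popescu's theorem~\cite{P} that every regular local ring is a filtered inductive limit of regular local rings essentially of finite type over $\Z$. For equicharacteristic or unramified rings, this is a consequence of general N\'eron desingularization.
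\item
By Theorem~\ref{main2}, neither excellence nor a dualizing complex can replace the regular ring in the Riemann-Roch theorem. The two groups need not even be abstractly isomorphic.
\item
Our rings in Theorem~\ref{main2} are not domains. We do not know a normal example.
\end{enumerate}
\end{rm}
\end{Remark}

Each theorem is derived from one lemma. For the first, fix an integer $k \geq 2$. If $R = T/I$ is a presentation, then taking free resolutions identifies $G_0(R)$ with the Grothendieck group $K_0^I(T)$ of bounded complexes of finitely generated projective $T$-modules with homology supported in $V(I)$. The $k$-th Adams operation $\psi^k$ of Gillet-Soul\'e~\cite{GS} thus gives an endomorphism $\psi_T$ of $G_0(R)$. We normalize it by setting
\[
\Psi_T = k^{\dim R - \dim T} \psi_T : G_0(R)[1/k] \longrightarrow G_0(R)[1/k] .
\]

\begin{Lemma}\label{lem1}
Let $\varphi : R \rightarrow R'$ be a c.i.\ local homomorphism, and let $T \rightarrow R$ and $T' \rightarrow R'$ be arbitrary presentations. Then
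\[
\Psi_{T'} \circ \varphi^* = \varphi^* \circ \Psi_T .
\]
In particular, $\Psi_T$ depends only on $R$.
\end{Lemma}

For the second lemma, let $(m,n,r)$ be $(1,2,1)$ or $(3,3,2)$, and put $d = m+n+1$ and $j = d-r$. Let
\[
S = \C[z_{\mu\nu} \mid 0 \leq \mu \leq m, \ 0 \leq \nu \leq n]/(\mbox{$2 \times 2$ minors})
\]
be the Segre ring of $E = \PP^m \times \PP^n$, and let $D = S_\fn$ be its local ring at the vertex. Let $\fq \subset D$ be the prime generated by the last $r$ rows of $(z_{\mu\nu})$, and put $L = \spec D/\fq$. Then $\dim D = d$ and $\dim L = j$.

\begin{Lemma}\label{lem2}
There exist an excellent reduced Cohen-Macaulay local $\C$-algebra $C$ of dimension $d+1$ and a surjection $\pi : C \rightarrow D$ of $\C$-algebras such that:
\begin{enumerate}
\item
$\pi_*[D] = 0$ in $G_0(C)$;
\item
$\pi_*[L] \neq 0$ in $A_j(C)_\Q$;
\item
$A_*(C)_\Q$ is finite-dimensional;
\item
if $m = n$, then $C$ has a canonical module.
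\end{enumerate}
\end{Lemma}

Sections~\ref{sec2} and \ref{sec3} prove Lemma~\ref{lem1} and Theorem~\ref{main1}. Sections~\ref{sec4} and \ref{sec5} prove Lemma~\ref{lem2} and Theorem~\ref{main2}.

\section{A proof of Lemma~\ref{lem1}}\label{sec2}

The idea is to approximate the two presentations separately by rings essentially of finite type over $\Z$, and to show that the map between the two approximations is automatically c.i.

By Proposition~4.12 in \cite{GS}, the operation $\psi^k$ is additive and multiplicative, commutes with arbitrary pull-backs and with enlarging the support, and multiplies the class of the Koszul complex on a non-zero-divisor by $k$. We use the notation $\psi_T$ also when $T$ is a finite-dimensional regular domain that is not local. These properties give two formulas for $R = T/I$.

First, let $T \rightarrow U$ be a homomorphism of such domains with $\Tor_i^T(R,U) = 0$ for $i > 0$, and let $\iota : R \rightarrow U/IU$ be the induced map. Then $N \otimes^{\bf L}_T U = N \otimes^{\bf L}_R U/IU$ for every $R$-module $N$. So $\iota^*$ is defined and corresponds to base change of complexes. Hence
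\begin{equation}\label{bc}
\psi_U \circ \iota^* = \iota^* \circ \psi_T .
\end{equation}
Second, let $y = y_1, \ldots, y_c \in T$ be an $R$-regular sequence, and let $q : R \rightarrow R/(y)$ be the quotient map. Then $q^*$ corresponds to tensor product with the Koszul complex on $y$. Hence
\begin{equation}\label{kos}
\psi_T \circ q^* = k^c \, q^* \circ \psi_T .
\end{equation}

We also need some facts on a local homomorphism $\varphi : R \rightarrow R'$. It has a {\em Cohen factorization} $R \rightarrow W \rightarrow \widehat{R'}$, in which $W$ is complete, the first map is flat and local with regular closed fibre, and the second is surjective (Theorem~1.1 in \cite{AFH}). Let $\ell$ be the residue field of $R'$, and let ${\rm D}_i$ denote Andr\'e-Quillen homology. By (1.8) and (3.3) in \cite{Av}, the following are equivalent:
\begin{itemize}
\item $\varphi$ is c.i.;
\item in every Cohen factorization, the kernel of $W \rightarrow \widehat{R'}$ is generated by a regular sequence;
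\item ${\rm D}_2(R'|R,\ell) = 0$;
\item ${\rm D}_i(R'|R,\ell) = 0$ for all $i \geq 2$.
\end{itemize}

\begin{Claim}\label{cancel}
Let $f : R \rightarrow R'$ and $g : R' \rightarrow R''$ be local homomorphisms, with $g$ c.i. Then $f$ is c.i.\ if and only if $gf$ is c.i.
\end{Claim}

\proof
This is contained in \cite{Av}. Let $\ell''$ be the residue field of $R''$. In the Jacobi-Zariski sequence
\[
{\rm D}_3(R''|R',\ell'') \rightarrow {\rm D}_2(R'|R,\ell'') \rightarrow {\rm D}_2(R''|R,\ell'') \rightarrow {\rm D}_2(R''|R',\ell''),
\]
the outer terms vanish, and the second term is ${\rm D}_2(R'|R,\ell) \otimes_\ell \ell''$.
\qed

The next claim is a case of the Adams-Riemann-Roch theorem. We give the usual proof by deformation to the normal cone.

\begin{Claim}\label{tower}
If $T_1 \rightarrow T_2 \rightarrow R$ are surjections with $T_1$ and $T_2$ regular local, then $\Psi_{T_1} = \Psi_{T_2}$.
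\end{Claim}

\proof
By induction we may assume $T_2 = T_1/(y)$ with $y \neq 0$. Put
\[
V = T_1[t,z]/(tz-y) .
\]
The element $t$ is a non-zero-divisor on $V$, and $V[1/t] = T_1[t^{\pm 1}]$ and $V/(t) = T_2[z]$ are regular. So $V$ is a regular domain. Sending $z$ to $0$ gives a surjection $V \rightarrow R[t]$.

For $c = 0, 1$, let $s_c : R[t] \rightarrow R$ be evaluation at $t = c$. The element $t - c$ is a non-zero-divisor on both $V$ and $R[t]$, and $V/(t-1) = T_1$. Hence (\ref{bc}) gives
\[
\psi_{T_1} s_1^* = s_1^* \psi_V , \qquad \psi_{T_2[z]} s_0^* = s_0^* \psi_V .
\]
Both $s_0^*$ and $s_1^*$ are inverse to the isomorphism $G_0(R) \rightarrow G_0(R[t])$. Therefore $\psi_{T_1} = \psi_{T_2[z]}$.

Now apply (\ref{bc}) to $T_2 \rightarrow T_2[z]$, and then (\ref{kos}) to the element $z$. The composite $G_0(R) \rightarrow G_0(R[z]) \rightarrow G_0(R)$ is the identity, so $\psi_{T_2[z]} = k \psi_{T_2}$. Since $\dim T_1 = \dim T_2 + 1$, the claim follows.
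\qed

\begin{Claim}\label{finite}
Lemma~\ref{lem1} holds if $T$ and $T'$ are essentially of finite type over $\Z$.
\end{Claim}

\proof
Write $R = T/I$. Choose a local ring $U$ of a polynomial ring over $T$ and a surjection of $T$-algebras $U \rightarrow R'$. Then $R \rightarrow U/IU$ is flat and local with regular closed fibre. Completing $U/IU$ gives a Cohen factorization of $\varphi$, so the kernel of $U/IU \rightarrow R'$ is generated by a regular sequence. Let $c$ be its length. By (\ref{bc}) and (\ref{kos}), we have $\psi_U \varphi^* = k^c \varphi^* \psi_T$. Moreover
\[
\dim U - \dim R' = \dim T - \dim R + c .
\]
Hence $\Psi_U \varphi^* = \varphi^* \Psi_T$.

It remains to compare the presentations $U$ and $T'$ of $R'$. Choose maps $\Z[X] \rightarrow U$ and $\Z[Y] \rightarrow T'$, from polynomial rings in finitely many variables, such that each target is a localization of the image. As $U$ and $T'$ surject onto $R'$, we can extend both maps to $\Z[X,Y]$ so that the composites to $R'$ agree. After localization, we have a regular local ring surjecting onto both $U$ and $T'$, compatibly with the maps to $R'$. Claim~\ref{tower} gives $\Psi_U = \Psi_{T'}$.
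\qed

\begin{Claim}\label{descent}
Let $T \rightarrow R$ be a presentation and $M$ a finitely generated $R$-module. Let $A \rightarrow R$ be a local homomorphism from a local ring essentially of finite type over $\Z$. Then there exist a presentation $T_0 \rightarrow R_0$ with $T_0$ essentially of finite type over $\Z$, and a c.i.\ local homomorphism $\iota : R_0 \rightarrow R$, such that:
\begin{enumerate}
\item
$\Psi_T \circ \iota^* = \iota^* \circ \Psi_{T_0}$;
\item
$[M] = \iota^*[M_0]$ for a finitely generated $R_0$-module $M_0$;
\item
$A \rightarrow R$ factors through a local homomorphism $A \rightarrow R_0$.
\end{enumerate}
\end{Claim}

\proof
By \cite{P}, we can write $T = \varinjlim T_\lambda$, where the $T_\lambda$ are regular local rings essentially of finite type over $\Z$. Localizing each $T_\lambda$ at the preimage of the maximal ideal of $T$, we may assume that all maps are local.

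Let $F$ and $F'$ be finite $T$-free resolutions of $R = T/I$ and of $M$, with $F_0 = T$. They descend to complexes of finite free modules over some $T_\lambda$. By base change we obtain complexes $F_\lambda$ and $F'_\lambda$ for all larger $\lambda$. Put
\[
R_\lambda = H_0(F_\lambda) = T_\lambda/I_\lambda , \qquad M_\lambda = H_0(F'_\lambda) .
\]
Then $I_\lambda T = I$, $R = \varinjlim R_\lambda$ and $M = \varinjlim M_\lambda$. For large $\lambda$ we have $I_\lambda M_\lambda = 0$, since this amounts to finitely many equations. Also, $A$ is a localization of a finitely presented ring and $R_\lambda \rightarrow R$ is local. So, for large $\lambda$, the map $A \rightarrow R$ factors through a local homomorphism $A \rightarrow R_\lambda$. We show that every such $\lambda$ works.

Take a Cohen factorization $T_\lambda \rightarrow W \rightarrow \widehat{T}$. Both $W$ and $\widehat{T}$ are regular, so $\widehat{T} = W/(y)$ for a regular sequence $y = y_1, \ldots, y_c$. Let $P$ be either $F_\lambda \otimes W$ or $F'_\lambda \otimes W$. Then $P/(y)P$ has no homology in positive degrees.

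For a bounded complex $P$ of finite free modules over a local ring and a non-zero-divisor $y_1$ in the maximal ideal, there are exact sequences
\[
0 \rightarrow H_i(P)/y_1H_i(P) \rightarrow H_i(P/y_1P) \rightarrow (0 :_{H_{i-1}(P)} y_1) \rightarrow 0 .
\]
By Nakayama's lemma and induction on $c$, our complex $P$ has no homology in positive degrees, and $y$ is regular on $H_0(P)$.

Since $W$ is faithfully flat over $T_\lambda$, the complexes $F_\lambda$ and $F'_\lambda$ are resolutions. Consequently
\[
\Tor_i^{T_\lambda}(R_\lambda,T) = 0 \quad (i > 0), \qquad M_\lambda \otimes^{\bf L}_{R_\lambda} R = M_\lambda \otimes^{\bf L}_{T_\lambda} T = M .
\]
This gives (2). Next, $R_\lambda \rightarrow W/I_\lambda W \rightarrow \widehat{R}$ is a Cohen factorization, and the kernel of the second map is generated by the regular sequence $y$. So $\iota : R_\lambda \rightarrow R$ is c.i., and
\[
\dim T - \dim R = \dim W - \dim W/I_\lambda W = \dim T_\lambda - \dim R_\lambda .
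\]
Together with (\ref{bc}), this gives (1).
\qed

We now prove Lemma~\ref{lem1}. Let $M$ be a finitely generated $R$-module. Apply Claim~\ref{descent} to $T \rightarrow R$ and $M$, obtaining $T_0 \rightarrow R_0$, $\iota$ and $M_0$. Apply it again to $T' \rightarrow R'$ and the map $\varphi\iota : R_0 \rightarrow R'$. We obtain a presentation $T'_0 \rightarrow R'_0$ and a commutative diagram of local homomorphisms
\[
\begin{array}{ccc}
R & \stackrel{\varphi}{\longrightarrow} & R' \\
{\scriptstyle \iota} \uparrow \phantom{\scriptstyle \iota} & & \phantom{\scriptstyle \kappa} \uparrow {\scriptstyle \kappa} \\
R_0 & \stackrel{f}{\longrightarrow} & R'_0
\end{array}
\]
in which $\iota$ and $\kappa$ are c.i. By Claim~\ref{cancel}, $\kappa f = \varphi \iota$ is c.i. By the same claim, $f$ is c.i. So Claim~\ref{finite} applies to $f$, and
\begin{align*}
\Psi_{T'} \varphi^* [M] & = \Psi_{T'} \kappa^* f^* [M_0] = \kappa^* \Psi_{T'_0} f^* [M_0] \\
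& = \kappa^* f^* \Psi_{T_0} [M_0] = \varphi^* \iota^* \Psi_{T_0} [M_0] = \varphi^* \Psi_T [M] .
\end{align*}
This proves Lemma~\ref{lem1}.

\section{A proof of Theorem~\ref{main1}}\label{sec3}

The link between $\Psi_T$ and $\tau_{R/T}$ is due to Kurano and Roberts (Theorem~3.1 in \cite{KR}). We include the splitting principle argument, to make clear that it needs no excellence.

\begin{Claim}\label{KR}
The operator $\tau_{R/T} \Psi_T \tau_{R/T}^{-1}$ acts on $A_i(R)_\Q$ as multiplication by $k^{\dim R - i}$.
\end{Claim}

\proof
Write $R = T/I$. We must show that
\begin{equation}\label{chpsi}
\ch_l(\psi^k[F]) \cap [\spec T] = k^l \ch_l(F) \cap [\spec T]
\end{equation}
for all $l$ and all bounded complexes $(F,\partial)$ of finite free modules that are exact off $V(I)$. This is clear if $I = 0$, so assume $I \neq 0$.

Over the fraction field of $T$, choose complete flags in the $F_i$ that pass through $\ker \partial_i$ and correspond under the isomorphisms $F_i/\ker \partial_i \simeq \ker \partial_{i-1}$. Let $g : X \rightarrow \spec T$ be the closure of this point in the product of the flag bundles. It is projective and birational. On $X$ the flags extend to flags of subbundles. They filter $g^*F$ by two-term complexes of line bundles, each exact off $g^{-1}V(I)$. Hence $g^*[F]$ is a signed sum of classes
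\[
{\cal L} \otimes K(\Delta), \qquad K(\Delta) = ({\cal O}(-\Delta) \rightarrow {\cal O}),
\]
where ${\cal L}$ is a line bundle and $\Delta$ is an effective Cartier divisor supported in $g^{-1}V(I)$.

We have $\psi^k({\cal L} \otimes K(\Delta)) = {\cal L}^{\otimes k} \otimes K(k\Delta)$. Indeed, $\Delta$ is pulled back from the zero section $\Delta_0$ of a line bundle on a product of two projective spaces over $\Z$. On the projective completion $Y$ of that bundle, the map $K_0^{\Delta_0}(Y) \rightarrow K_0(Y)$ is injective, and $\psi^k K(\Delta_0) = K(k\Delta_0)$ is clear in $K_0(Y)$.

By Section~18.1 in \cite{F},
\[
\ch({\cal L} \otimes K(\Delta)) \cap [X] = \ch({\cal L}) \, {\rm td}({\cal O}(\Delta))^{-1} \cap [\Delta] .
\]
Its component of codimension $l$ is multiplied by $k^l$ when $({\cal L},\Delta)$ is replaced with $({\cal L}^{\otimes k},k\Delta)$. Pushing forward by $g$ gives (\ref{chpsi}).
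\qed

Let $\varphi : R \rightarrow R'$ be c.i., take any presentations $T$ and $T'$, and put
\[
\varphi^! = \tau_{R'/T'} \circ \varphi^* \circ \tau_{R/T}^{-1} .
\]
By Lemma~\ref{lem1} and Claim~\ref{KR}, $\varphi^!$ sends the eigenspace $A_i(R)_\Q$ into the eigenspace of $A_*(R')_\Q$ with the same eigenvalue $k^{\dim R - i}$. That eigenspace is $A_{i+e}(R')_\Q$.

Suppose that $\varphi$ is flat, and let $\dim R/\fp = i$. Then $\varphi^*$ raises the dimension of modules by $e$. By the top term property for $R$ and for $R'$,
\[
\varphi^!([\spec R/\fp]) \equiv [\spec R'/\fp R'] \quad \mbox{modulo } \bigoplus_{l < i+e} A_l(R')_\Q .
\]
Both sides lie in $A_{i+e}(R')_\Q$, so they are equal.

In particular, if $\varphi$ is the identity of $R$, then $\varphi^!$ is the identity, that is, $\tau_{R/T'} = \tau_{R/T}$. This proves both parts of Theorem~\ref{main1}.

\vspace{2mm}

We turn to Corollary~\ref{cor}. By Claim~\ref{KR} and the top term property, $R$ is a Roberts ring if and only if $\Psi_T[R] = [R]$ in $G_0(R)_\Q$. Since $\varphi^*[R] = [R']$, the first assertion follows from Lemma~\ref{lem1}.

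For the second, use the rings $R_\lambda$ from the proof of Claim~\ref{descent}, and put $c = \dim T - \dim R = \dim T_\lambda - \dim R_\lambda$. We have $K_0^I(T) = \varinjlim K_0^{I_\lambda}(T_\lambda)$. Indeed, complexes, maps and homotopies descend to a finite stage, and the support condition says that powers of the generators of $I$ act null-homotopically. If $R$ is a Roberts ring, the compatible classes $\psi^k[F_\lambda] - k^c[F_\lambda]$ are torsion in the limit. They are therefore torsion for large $\lambda$, and then $R_\lambda$ is a Roberts ring.

\section{A proof of Lemma~\ref{lem2}}\label{sec4}

We now need Chow groups of schemes of finite type over a universally catenary local ring that may have no presentation. Proper push-forward, the localization sequence, intersection with Cartier divisors, and surjectivity of pull-back to affine line bundles are all available in this setting \cite{St}.

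Let $a, b \in A^1(E)$ be the hyperplane classes of the two factors, and put $h = a+b$. Put
\[
x = z_{00} + z_{11} + \cdots + z_{mm} \in S ,
\]
and let $H \subset E$ be the hyperplane section $x = 0$. It is a $\PP^{n-1}$-bundle over $\PP^m$, so its Chow ring is generated by $a$ and $b$. In particular, the image of $A_*(H) \rightarrow A_*(E)$ lies in $h A_*(E)$.

We first construct a ring with the same completion as $D$ but with few cycles. The method is that of Heinzer-Rotthaus-Wiegand~\cite{HRW}. Factorial rings with prescribed completion were constructed in great generality by Heitmann~\cite{He}.

\begin{Claim}\label{ringB}
There exists an excellent local domain $(B,\fm)$ containing $\C[x]$, with $\widehat{B} \simeq \widehat{D}$ over $\C[x]$, such that $B/xB = D/xD$ and $B[1/x]$ is a localization of a polynomial ring over $\C$.
\end{Claim}

\proof
Let $y_1, \ldots, y_N$ be the $z_{\mu\nu}$ other than $z_{00}$, so that $S$ is generated by $x$ and the $y_i$. Put $S' = S \otimes_{\C[x]} \C[[x]]$. Choose $w_1, \ldots, w_N \in x\C[[x]]$ algebraically independent over $\C(x)$. Consider the map
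\[
P = \C[x^{\pm 1}, U_1, \ldots, U_N] \longrightarrow S'[1/x], \qquad U_i \mapsto y_i + w_i .
\]
With $W_i = U_i - y_i$, it factors as
\[
P \longrightarrow S[1/x][U] = S[1/x][W] \longrightarrow S'[1/x] .
\]
The first map is smooth, because $S[1/x] = {\cal O}(E \setminus H)[x^{\pm 1}]$ is smooth over $\C[x^{\pm 1}]$. The second is a finite type base change of the map $\C[x^{\pm 1},W] \rightarrow \C((x))$, $W_i \mapsto w_i$. That map is an injection into a field of characteristic zero, hence regular. So $P \rightarrow S'[1/x]$ is regular, and in particular flat and injective.

Put $B_0 = P \cap S'$ inside $S'[1/x]$. It contains $x$ and the $y_i + w_i$, and $xS' \cap B_0 = xB_0$. Therefore
\[
B_0[1/x] = P , \qquad B_0/xB_0 = S'/xS' = S/xS .
\]
We check that $S'$ is flat over $B_0$, that is, $\Tor_i^{B_0}(M,S') = 0$ for all $M$ and all $i > 0$. This holds if $xM = 0$, since $x$ is a non-zero-divisor on both rings and they agree modulo $x$. By extensions and direct limits it holds if $M$ is $x$-power torsion. It also holds if $x$ is invertible on $M$. The general case follows by considering the kernel, image and cokernel of $M \rightarrow M[1/x]$.

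Let $B' = S'_{\fn S'}$, and let $B$ be the localization of $B_0$ at $\fn S' \cap B_0$. Then $B \rightarrow B'$ is faithfully flat, so $B$ is Noetherian. As $B/xB = B'/xB' = D/xD$, flatness gives $\widehat{B} = \widehat{B'} = \widehat{D}$.

The map $B \rightarrow B'$ is an isomorphism modulo $x$ and is regular after inverting $x$, so it is regular. Since $B'$ is excellent, $B \rightarrow \widehat{B}$ is regular. Finally, $B$ is Cohen-Macaulay, hence universally catenary. So $B$ is excellent.
\qed

Note that $\gr_\fm B = S$, and that $B$ is Gorenstein if $m = n$. Every cycle of positive codimension on $B[1/x]$ is rationally equivalent to zero, since this is true on affine space. Hence
\begin{equation}\label{gen}
A_i(D/xD) \longrightarrow A_i(B) \quad \mbox{is surjective for } i < d .
\end{equation}
The rational Chow groups of $D$ and $D/xD$ are finite-dimensional, because these rings are cones over $E$ and $H$ (Theorem~1.3 in \cite{K96}). So $A_*(B)_\Q$ is finite-dimensional.

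We shall glue rings twice, using the following claim. For the exact sequence, compare Example~1.8.1 in \cite{F}; for the last assertion, compare Ogoma~\cite{O}.

\begin{Claim}\label{glue}
Let $R_1$ and $R_2$ be excellent Cohen-Macaulay local rings of dimension $d+1$, and $R_0$ a Cohen-Macaulay local ring of dimension $d$. Let $\alpha_1 : R_1 \rightarrow R_0$ be finite and $\alpha_2 : R_2 \rightarrow R_0$ surjective. Then $R = R_1 \times_{R_0} R_2$ is an excellent Cohen-Macaulay local ring of dimension $d+1$, over which $R_1$ and $R_2$ are finite. The sequence
\[
A_i(R_0) \xrightarrow{(\alpha_{1*}, -\alpha_{2*})} A_i(R_1) \oplus A_i(R_2) \longrightarrow A_i(R) \longrightarrow 0
\]
is exact. If $R_1$ and $R_2$ have canonical modules, then so does $R$.
\end{Claim}

\proof
The ring $R$ is local and surjects onto $R_1$, and we have an exact sequence
\[
0 \rightarrow R \rightarrow R_1 \times R_2 \rightarrow R_0 \rightarrow 0 .
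\]
So $R_1 \times R_2$ is finite over $R$, and $R$ is Noetherian by the Eakin-Nagata theorem. The depth lemma shows that $R$ is Cohen-Macaulay of dimension $d+1$.

Let $J = \ker(R \rightarrow R_1) = \ker \alpha_2$. The map $\spec R_2 \rightarrow \spec R$ is an isomorphism over the complement of $V(J)$. Thus each prime of $R$ comes, with the same residue field, either from a unique prime of $R_1$ or from a unique prime of $R_2$ not containing $J$. Each formal fibre of $R$ is therefore a formal fibre of $R_1$ or $R_2$, and $R$ is excellent.

Lifting primes in this way defines a map from the $i$-cycles of $R$ to the cokernel of $(\alpha_{1*},-\alpha_{2*})$. It sends the push-forward of any cycle on $R_1$ or $R_2$ to the class of that cycle. Every principal divisor on a subvariety of $\spec R$ is the push-forward of one on $R_1$ or $R_2$. So the map factors through $A_i(R)$, and the sequence is exact.

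For the last assertion, let $\omega_i$ be a normalized dualizing complex of $R_i$ for $i = 0,1,2$. Such complexes are unique over a local ring, so $\omega_0 \simeq {\bf R}{\rm Hom}_{R_i}(R_0,\omega_i)$ for $i = 1,2$. This gives trace maps $\omega_0 \rightarrow \omega_i$. Let $\omega$ be the cone of $\omega_0 \rightarrow \omega_1 \oplus \omega_2$ in the derived category of $R$. Taking local cohomology and Matlis duals turns the last map into
\[
\widehat{R_1} \times \widehat{R_2} \longrightarrow \widehat{R_0}, \qquad (r_1,r_2) \mapsto u_1\alpha_1(r_1) + u_2\alpha_2(r_2),
\]
where $u_1$ and $u_2$ are units of $\widehat{R_0}$. This is surjective. Since $-u_2/u_1$ lifts to a unit of $\widehat{R_2}$, its kernel is isomorphic to $\widehat{R}$. Hence the local cohomology of $\omega$ is the injective hull of the residue field, placed in degree $0$. So $\omega$ is a dualizing complex of $R$.
\qed

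Let $C_1$ be the localization of the Rees algebra $B[\fm t]$ at ${\mathfrak M} = (\fm, \fm t)$. It has the two quotients
\[
C_1/(\fm t)C_1 = B , \qquad C_1/\fm C_1 = D .
\]
A direct computation gives
\[
{\mathfrak M}^l/{\mathfrak M}^{l+1} = \bigoplus_{i=0}^{l} (\fm^l/\fm^{l+1}) \, t^i .
\]
So $\gr C_1$ is the Segre ring of $V = E \times \PP^1$, which is Cohen-Macaulay. Hence $C_1$ is an excellent Cohen-Macaulay domain of dimension $d+1$. The quotients $B$ and $D$ correspond to the fibres $E \times \{0\}$ and $E \times \{\infty\}$ of $V$.

\begin{Claim}\label{detect}
The class $[L] \in A_j(C_1)_\Q$ is not in the image of $A_j(B)_\Q$.
\end{Claim}

\proof
As in Section~2 of \cite{KS}, we intersect with an exceptional divisor. Let $Y$ be the blow-up of $\spec C_1$ at the closed point. Its exceptional divisor is $V$, with conormal class $\eta = h + p$, where $p$ is the class of a fibre of $V \rightarrow \PP^1$. Since $j \geq 1$, the sequence
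\[
A_j(V) \rightarrow A_j(Y) \rightarrow A_j(C_1) \rightarrow 0
\]
is exact. Intersection with $V$ acts on the classes coming from $A_j(V)$ as $-\eta$. It therefore induces a linear map
\[
\sigma : A_j(C_1)_\Q \longrightarrow A_*(V)_\Q/\eta A_*(V)_\Q , \qquad [\spec C_1/\fp] \mapsto [\proj \gr(C_1/\fp)] .
\]

By (\ref{gen}), $A_j(B)$ is generated by primes containing $x$. For such a prime, $\proj \gr(B/\fp)$ lies in $H \times \{0\}$, so its class is a multiple of $hp$. As $p^2 = 0$, we have $hp = \eta p$. So $\sigma$ vanishes on the image of $A_j(B)_\Q$.

On the other hand, $\sigma([L]) = a^r p$. Eliminating $p = -(a+b)$ identifies the target of $\sigma$ with
\[
\Q[a,b]/(a^{m+1}, \, b^{n+1}, \, (a+b)^2) ,
\]
and $\sigma([L])$ with $-a^r(a+b)$. If $(m,n,r) = (1,2,1)$, this is non-zero because $a(a+b)$ is not a linear combination of $a^2$ and $(a+b)^2$. If $(m,n,r) = (3,3,2)$, it is non-zero because $(a+b)^2$ does not divide $a^2(a+b)$.
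\qed

Now put $C_2 = B[s]_{(\fm,s)}$, which maps onto $B$ by $s \mapsto 0$, and define
\[
C = C_1 \times_B C_2 .
\]
Let $\pi$ be the composite $C \rightarrow C_1 \rightarrow D$. The ring $C$ is reduced, and by Claim~\ref{glue} it is excellent and Cohen-Macaulay of dimension $d+1$. We verify the four conditions of Lemma~\ref{lem2}.

(1) Multiplication by $t$ is an isomorphism between the ideals $\fm C_1$ and $(\fm t)C_1$. Hence $[D] = [B]$ in $G_0(C_1)$. In $G_0(C_2)$ we have $[B] = [C_2] - [sC_2] = 0$. So $[D] = [B] = 0$ in $G_0(C)$.

(2) If $\pi_*[L] = 0$ in $A_j(C)_\Q$, then by Claim~\ref{glue} the class $[L] \in A_j(C_1)_\Q$ comes from $A_j(B)_\Q$. This contradicts Claim~\ref{detect}.

(3) The schemes $\spec C_2$ and $\spec C_1 \setminus \spec D$ are localizations of the affine lines over $\spec B$ and $\spec B \setminus \{\fm\}$, respectively. So their Chow groups are quotients of $A_*(B)$. It follows that $A_*(C_1)_\Q$ and $A_*(C_2)_\Q$ are finite-dimensional, and hence so is $A_*(C)_\Q$.

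(4) If $m = n$, then $C_1$ and $C_2$ are Cohen-Macaulay and essentially of finite type over the Gorenstein ring $B$. So they have canonical modules, and Claim~\ref{glue} applies.

This proves Lemma~\ref{lem2}.

\section{A proof of Theorem~\ref{main2}}\label{sec5}

By Theorem~1.3 in \cite{K96}, taking cones gives an isomorphism
\[
A_*(D)_\Q \simeq A_*(E)_\Q/hA_*(E)_\Q = \Q[a]/(a^{m+1}) ,
\]
under which $\tau_D([D])$ corresponds to the Todd class of $E$. The class $[L]$ corresponds to $a^r$, so it is a basis of $A_j(D)_\Q$. Setting $b = -a$, the Todd class becomes
\[
\left( \frac{a}{1-e^{-a}} \right)^{m+1} \left( \frac{a}{e^a-1} \right)^{n+1} =
\begin{cases}
1 - \frac{1}{2} a & \mbox{if } (m,n) = (1,2), \\
1 - \frac{1}{3} a^2 & \mbox{if } (m,n) = (3,3).
\end{cases}
\]
In both cases,
\begin{equation}\label{todd}
\tau_D([D]) = [\spec D] - \gamma [L] \quad \mbox{with } 0 \neq \gamma \in \Q .
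\end{equation}

Let $\rho : D \rightarrow D$ be the finite $\C$-algebra endomorphism $z_{\mu\nu} \mapsto z_{\mu\nu}^2$. It plays the role that the Frobenius map plays in positive characteristic. It has degree $2^d$ on the toric variety $\spec S$, and degree $2^j$ on the toric subvariety defined by $\fq$. Thus
\[
\rho_*[\spec D] = 2^d [\spec D], \qquad \rho_*[L] = 2^j [L] .
\]
Put $\xi = \rho_*[D] - 2^d[D] \in G_0(D)$. The Riemann-Roch map over $\C$ commutes with finite push-forward, so (\ref{todd}) gives $\tau_D(\xi) = \gamma(2^d - 2^j)[L]$. By the top term property,
\begin{equation}\label{xi}
\xi \equiv \gamma (2^d - 2^j) [D/\fq] \quad \mbox{modulo } (\Fil_{j-1})_\Q .
\end{equation}

Let $\pi : C \rightarrow D$ be as in Lemma~\ref{lem2}. We glue two copies of $C$ along $\rho$:
\[
R = \{ (c_1,c_2) \in C \times C \mid \rho\pi(c_1) = \pi(c_2) \} .
\]
This ring is reduced. By Claim~\ref{glue}, it is an excellent Cohen-Macaulay local ring of dimension $d+1$, and $A_*(R)_\Q$ is finite-dimensional. Let $p_1, p_2 : R \rightarrow C$ be the projections, and put $q = \pi p_1$. Then $q : R \rightarrow D$ is surjective and $\rho q = \pi p_2$.

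First consider the Grothendieck group. By Lemma~\ref{lem2}~(1),
\[
q_*[D] = p_{1*}\pi_*[D] = 0 , \qquad q_*\rho_*[D] = p_{2*}\pi_*[D] = 0 .
\]
So $q_*\xi = 0$. By (\ref{xi}), the cycle class $q_*[L]$ lies in the kernel of $\cl_j \otimes \Q$.

Next consider the Chow group. Put $v = \pi_*[L] \in A_j(C)_\Q$, which is non-zero by Lemma~\ref{lem2}~(2). Since $A_j(D)_\Q = \Q[L]$, Claim~\ref{glue} gives
\[
A_j(R)_\Q = \bigl( A_j(C)_\Q \oplus A_j(C)_\Q \bigr) \big/ \, \Q \cdot (2^j v, -v) .
\]
The class $q_*[L]$ is represented by $(v,0)$, so it is non-zero.

Thus $\cl_j \otimes \Q$ is not injective. All the cycle maps are surjective, and therefore
\[
\dim_\Q G_0(R)_\Q < \dim_\Q A_*(R)_\Q < \infty .
\]
For $(m,n) = (1,2)$, the ring $R$ is the example of dimension $5$.

For $(m,n) = (3,3)$, the ring $R$ has dimension $8$. It has a canonical module $\omega_R$ by Lemma~\ref{lem2}~(4) and Claim~\ref{glue}. The trivial extension $R \ltimes \omega_R$ is an excellent Gorenstein local ring (Theorem~3.3.6 in \cite{BH}). Its reduced ring is $R$, so it has the same Grothendieck group, Chow group and cycle maps as $R$.

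This proves Theorem~\ref{main2}.

\begin{Remark}
\begin{rm}
\begin{enumerate}
\item
In the example of dimension $5$, the ring $D/\fq$ is regular of dimension $3$, and $A_i(D)_\Q = 0$ for $i < 3$. So (\ref{xi}) is an equality. Hence $R$ has a regular quotient whose class is torsion in $G_0(R)$, although its cycle has infinite order in $A_3(R)$.
\item
The cycle maps commute with completion, and they are rationally injective for complete local rings. So $q_*[L]$ lies in the kernel of $A_j(R)_\Q \rightarrow A_j(\widehat{R})_\Q$. The non-injectivity discovered in \cite{KS} is therefore necessary for any counterexample to Problem~\ref{prob2}, although by Theorem~\ref{main1} it is no obstacle in Problem~\ref{prob1}.
\item
The ring $B$ has no presentation. Otherwise $C$, which is essentially of finite type over $B$, would have one, say $T \rightarrow C$. Theorem~\ref{main1} would then give
\[
0 = \tau_{C/T}(\pi_*[D]) = \pi_*\tau_{D/T}([D]) = \pi_*\tau_D([D]) ,
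\]
contradicting (\ref{todd}) and Lemma~\ref{lem2}~(2). For a different obstruction to the existence of a presentation, see Heitmann-Jorgensen~\cite{HJ}.
\end{enumerate}
\end{rm}
\end{Remark}

\end{document}
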